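# Spectral Gap and Critical Slowing Down of Charged Letelier–AdS Black Holes with PFDM and Quintessence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quasinormal modes of a massless scalar field on the charged Letelier–anti-de Sitter (AdS) black hole with perfect fluid dark matter (PFDM) and quintessence. Every non-extremal member of the family has either no photon sphere, one degenerate photon sphere, or a stable–unstable pair. All modes are damped. We prove that the spectral gap $\Gamma$, the infimum of the damping rates over all multipoles and overtones, is positive if and only if there is no photon sphere. When the pair merges at a quintessence strength $\sigma_c$, the gap opens as $(\sigma-\sigma_c)^{1/4}$ and is set by multipoles of order $(\sigma-\sigma_c)^{-5/4}$. The ratio of the gap at $\sigma_c+\delta$ to the photon-sphere Lyapunov exponent at $\sigma_c-\delta$ tends to a number $\mathcal R$ that is independent of all black-hole parameters. We express $\mathcal R$ through the ground state of the cubic oscillator and show that $0.353<\mathcal R<0.457$. The temperature and entropy are analytic across this transition. The results concern the spectrum of a test field on a fixed background.

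## I. Introduction

A perturbed black hole relaxes through quasinormal modes. In AdS, these modes are ingoing at the horizon and normalizable at the boundary [1]. No single multipole need control the relaxation, because the damping rate can tend to zero as the angular momentum $\ell$ grows. In Schwarzschild–AdS it does so exponentially [2,3], and general waves decay only logarithmically [4]. Stable photon spheres have a similar effect in other geometries [5,6].

Surrounding matter changes the photon region. Eslam Panah, Gurtas Dogan, Guvendi and Mustafa [7] analyzed a charged AdS black hole with a string cloud [8], PFDM and Kiselev quintessence [9]. They found candidate trapping regions for selected parameters and left the complex spectrum open. Gurtas Dogan, Guvendi and Hassanabadi [10] then computed frequencies numerically. In the ranges they scanned, they found long-lived modes and no growing ones. Such scans cannot determine an infimum over all multipoles.

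The eikonal relation between damping and the Lyapunov exponent [11] fails when two photon spheres merge. Christianson and Metcalfe [12] obtained sharp estimates for waves trapped at an inflection point. Gannouji et al. [13] derived the local cubic equation for merging light rings, its parameter window of width $\ell^{-4/5}$, and its resonances at the merger. We claim no novelty for that local model. The inverse fourth-root passage time of a classical particle near a saddle-node bifurcation is also known [14].

Here we control the whole spectrum, uniformly in multipole, overtone and distance from the merger. This gives two main results:

$$
\Gamma>0\iff\text{there is no exterior photon sphere},\tag{1}
$$

$$
\lim_{\delta\to0^+}\frac{\Gamma(\sigma_c+\delta)}{\lambda_{\rm L}(\sigma_c-\delta)}=\mathcal R,\qquad \lambda_{\rm L}(\sigma_c-\delta)\sim\text{const}\times\delta^{1/4}.\tag{2}
$$

The main step is a flux estimate showing that every slowly damped mode near threshold lies in the cubic window. The bounds on $\mathcal R$ then follow from a theorem of Grecchi and Martinez [15]. Table I compares the closest studies.

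**Table I.** Scope of related work.

| Work | Geometry | Spectral information |
|---|---|---|
| Eslam Panah et al. [7] | Present metric | Barriers and turning points |
| Gurtas Dogan et al. [10] | Present metric | Numerical frequencies for selected parameters |
| Gannot [3] | Schwarzschild–AdS | Exponentially long-lived modes |
| Gannouji et al. [13] | Lovelock black holes | Local cubic model of a merger |
| This work | Present metric | Gap criterion, critical exponent and amplitude |

## II. Spacetime and Ray Optics

### A. Metric and assumptions

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega_2^2$, with [7]

$$
f=1-\alpha-\frac{2m_0}{r}-\frac{\Lambda r^2}{3}+\frac{q^2}{r^2}+\frac{\beta}{r}\ln\frac{r}{|\beta|}-\frac{\sigma}{r^{3\omega+1}}.\tag{3}
$$

We assume $\Lambda<0$, $\sigma>0$ and $-1<\omega<-1/3$. We also assume that $f$ has a largest positive zero $r_+$, with surface gravity $\kappa>0$. The real parameters $m_0,q,\alpha,\beta$ are otherwise arbitrary.

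Put $u=1/r$, $a=-\Lambda/3$ and $s=3(\omega+1)\in(0,2)$. The null-geodesic potential is

$$
W=\frac f{r^2}=a-\sigma u^s+(1-\alpha)u^2-u^3\left[2m_0+\beta\ln(|\beta|u)\right]+q^2u^4.\tag{4}
$$

The exterior is $0<u<u_+$, and $W_u(u_+)=-2\kappa$. We measure the tortoise coordinate from the boundary, $x=\int_0^u du/W$, so the horizon is at $x=\infty$. A prime denotes $d/dx$.

### B. Photon spheres

Photon spheres are the zeros of

$$
W_u=-s\sigma u^{s-1}+2(1-\alpha)u-u^2\left[6m_0+\beta+3\beta\ln(|\beta|u)\right]+4q^2u^3.\tag{5}
$$

With $\vartheta=u\,d/du$,

$$
(\vartheta-1)(\vartheta-2)^2W_u=s\sigma(2-s)(3-s)^2u^{s-1}+8q^2u^3>0.\tag{6}
$$

By Rolle's theorem, each factor $\vartheta-j=u^{j+1}\partial_uu^{-j}$ lowers the number of positive zeros by at most one. Hence $W_u$ has at most three, counted with multiplicity. It is negative near $u=0$ and at $u_+$, so the number in the exterior is zero or two.

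Every background is therefore of one of three types.

- **Paired:** $W$ has a nondegenerate minimum at $r_s$ and a nondegenerate maximum at $r_{\rm ph}<r_s$.
- **Degenerate:** $W$ has one critical point $u_c$, at which $W_{uu}=0$ and $W_{uuu}<0$.
- **Monotone:** $W_u<0$ throughout the exterior.

### C. Threshold and parameter dependence

Write $W_u=su^{s-1}[\Sigma(u)-\sigma]$, where $\Sigma$ is independent of $\sigma$ and $\Lambda$. The three types correspond to $\max_{[0,u_+]}\Sigma-\sigma$ being positive, zero or negative. Since $u_+$ cannot increase with $\sigma$, this quantity is strictly decreasing. With the other parameters fixed, at most one value $\sigma_c$ is therefore degenerate. Smaller values are paired and larger ones are monotone.

Suppose that $\sigma_c$ exists. Let $\delta=\sigma-\sigma_c$ and $y=x-x_c$, where $x_c=x(u_c;\sigma)$. Then

$$
W=W(u_c;\sigma)-Ay^3-B\delta y+O(y^4+|\delta|y^2+\delta^2|y|),\tag{7}
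$$

where the constants, evaluated at $\sigma_c$, are

$$
\Omega^2=W(u_c),\qquad A=-\tfrac16\Omega^6W_{uuu}(u_c),\qquad B=s\Omega^2u_c^{s-1}.
$$

For $\delta<0$, the Lyapunov exponent of the unstable sphere is given by $\lambda_{\rm L}^2=-W''/(2W)$ [11]. As $\delta\to0^-$,

$$
\lambda_{\rm L}\sim\lambda_*\equiv\Omega^{-1}(3AB|\delta|)^{1/4}.\tag{8}
$$

An explicit example is $\beta=q=0$, $\omega=-2/3$, $\alpha<1$, $m_0>0$. Here $W=\Omega^2-\delta u-2m_0(u-u_c)^3$ exactly, with

$$
u_c=\frac{1-\alpha}{6m_0},\qquad \sigma_c=\frac{(1-\alpha)^2}{6m_0},\qquad \Omega^2=a-\frac{(1-\alpha)^3}{108m_0^2}.\tag{9}
$$

The merger lies in the exterior when $-\Lambda m_0^2>(1-\alpha)^3/36$, and it persists under small changes of all parameters. For smaller $|\Lambda|$, the minimum of $W$ first reaches zero and forms a new horizon. Equation (1) covers the non-extremal backgrounds in either case, whereas Eq. (2) requires an exterior merger.

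## III. Wave Equation and Quasinormal Modes

### A. Boundary conditions and mode stability

For $\Phi=e^{-i\varpi t}Y_{\ell m}\psi/r$, the equation $\Box\Phi=0$ becomes

$$
\psi''+(\varpi^2-V)\psi=0,\qquad V=L^2W+V_1,\qquad V_1=\frac{r''}{r}=W\left(\frac{2W}{u^2}-\frac{W_u}{u}\right),\tag{10}
$$

with $L^2=\ell(\ell+1)$. Near the boundary, $V_1=2x^{-2}[1+O(x^s)]$, and this expansion may be differentiated. Near the horizon, $W$ and $V_1$ are analytic functions of $e^{-2\kappa x}$ with a simple zero.

Let $\psi_B\sim x^2$ be the normalizable solution and $\psi_H=e^{i\varpi x}[1+O(e^{-2\kappa x})]$ the ingoing one. Volterra iteration constructs both, analytically in $\operatorname{Im}\varpi>-\kappa$ and continuously in $\sigma$. The quasinormal frequencies in this half-plane are the zeros of their Wronskian. More strongly damped modes do not affect our statements.

Write $\varpi=\nu-i\gamma$. The symmetry $\varpi\to-\bar\varpi$ lets us take $\nu\ge0$. Let $\Gamma_\ell$ be the infimum of $\gamma$ over the modes with multipole $\ell$, and let $\Gamma=\inf_\ell\Gamma_\ell$. Define

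$$
E=\nu^2-\gamma^2,\qquad \eta=2\nu\gamma,\qquad Q=E-V,\qquad J=\operatorname{Im}(\bar\psi\psi').
$$

Equation (10) gives

$$
J'=\eta|\psi|^2,\qquad (|\psi|^2)''=2|\psi'|^2-2Q|\psi|^2.\tag{11}
$$

The standard energy argument shows that every mode has $\gamma>0$. If $\gamma<0$, integration by parts gives

$$
\int_0^\infty\varpi^2|\psi|^2dx=\int_0^\infty\left(r^2|(\psi/r)'|^2+L^2W|\psi|^2\right)dx>0,
$$

which forces $\varpi$ to be real, a contradiction. The same identity excludes $\varpi=0$. For real $\varpi\ne0$, the flux $J$ is constant, but $J(0)=0$ and $J(\infty)=\varpi$.

### B. Flux through a turning point

Below, $c$ and $C$ are positive constants independent of $\ell$, $\varpi$ and small $\delta$. We write $F\asymp G$ for $cG\le F\le CG$. We assume $|\gamma|\le\gamma_0$, where $\gamma_0<\kappa/2$ is a small constant.

Suppose that there are a point $x_t$ and a length $h\le x_t/2$ such that, with $d=x-x_t$,

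$$
\begin{aligned}
&\text{(a)}\quad Q\ge ch^{-2} &&(d\ge h),\\
&\text{(b)}\quad \left(d|V'|+d^2|V''|\right)\exp\Big(|\eta|\int_{x_t+h}^xQ^{-1/2}\Big)\le CQ &&(d\ge h),\\
&\text{(c)}\quad |Q|\le C_Rh^{-2} &&(-h\le d\le Rh,\ \text{each fixed }R).
\end{aligned}
$$

*Allowed region.* We use the Liouville–Green method [16]. Put $k=(Q-i\eta)^{1/2}$, $\Theta=\int k\,dx$ and $P=k^{-1/2}(k^{-1/2})''$. Then $\psi=k^{-1/2}e^{i\Theta}v$ solves Eq. (10) if

$$
v(x)=1+\frac1{2i}\int_x^\infty\left[1-e^{2i(\Theta(\tilde x)-\Theta(x))}\right]P(\tilde x)v(\tilde x)\,d\tilde x.
$$

We have $2|\operatorname{Im}k|\le|\eta|Q^{-1/2}$ and $|P|\le C(|V''|Q^{-3/2}+V'^2Q^{-5/2})$. By (a) and (b), the kernel is bounded by $Ch(\tilde x-x_t)^{-2}$.

Iteration shows that $v-1$ and $v'/k$ are $O(h/d)$. Conditions (a) and (b) give the same bound for $k'/k^2$. At the horizon $v-1=O(e^{-2\kappa x})$, so $\psi$ is a multiple of $\psi_H$. For large $d/h$ we obtain

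$$
\psi_H'/\psi_H=ik\,[1+O(h/d)].\tag{12}
$$

*Turning region.* Fix a large $R$ and normalize $\psi_H=1$ at $d=Rh$. If $|\eta|h^2$ is small, Eq. (12) gives $J\ge c/h$ and $|\psi_H'|\le C/h$ there.

By (c) and Gronwall's inequality, $|\psi_H|+h|\psi_H'|\le C$ for $-h\le d\le Rh$. Equation (11) then changes $J$ by at most $C|\eta|h$, so $J\ge c/h$ also holds at $X=x_t-h$. Since $J\le|\psi_H||\psi_H'|$, it follows that $|\psi_H(X)|\asymp1$. Thus

$$
J(X)\asymp|\psi_H(X)|^2/h,\qquad |\psi_H'(X)|\le C|\psi_H(X)|/h.\tag{13}
$$

*Forbidden region.* Suppose in addition that, for some $x_0<X$,

$$
\text{(d)}\quad Q\le-ch^{-2}\ \text{ on }(x_0,X],\qquad (|\psi_H|^2)'(x_0)\ge0.
$$

Compare the second equation in (11) with a hyperbolic cosine, and then integrate the first. For $|\eta|h^2$ below a constant $c_*$, this gives on $(x_0,X]$

$$
|\psi_H(x)|^2\le2|\psi_H(X)|^2e^{-c(X-x)/h},\qquad J(x)\ge c|\psi_H(X)|^2/h.\tag{14}
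$$

A quasinormal mode has $J(0)=0$ and $(|\psi|^2)'(0)=0$. If it satisfies (a)–(d) with $x_0=0$, Eq. (14) is therefore impossible, and

$$
2\nu\gamma h^2\ge c_*.\tag{15}
$$

The constant $c_*$ depends only on the constants in (a)–(d).

### C. Bounded multipoles

For bounded $\ell$ and large $E$, take $x_t=(2/E)^{1/2}$ and $h=x_t/2$. The behavior $V\sim2/x^2$ gives (a), (c) and (d). The bounds $|V^{(j)}|\le Cx^{-2-j}e^{-\kappa x}$ give (b) when $\gamma_0$ is small. Equation (15) would then imply $\gamma\ge c\nu>\gamma_0$.

Modes with $\gamma\le\gamma_0$ thus have bounded frequency. They cannot approach the real axis, where the continuous Wronskian has no zeros. Hence $\Gamma_\ell\ge c$ on each bounded range of $\ell$, locally uniformly in $\sigma$. From now on $L$ is large.

## IV. Spectral Gap

Subsections A and B treat the family $\sigma=\sigma_c+\delta$ with small $\delta\ge0$. We choose the length unit so that $x_c=2$ at $\delta=0$. They also treat any fixed monotone background, for which we set $\delta=1$ and $x_c=2$ by convention. In both cases, $W'=WW_u$ and Sec. II give

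$$
-W'\asymp\min(x,1)^{s-1}\left[\delta+\min(y^2,1)\right]e^{-2\kappa x}.\tag{16}
$$

The potential $V$ is then positive. It is decreasing except possibly where $|y|\le C/L$, and there $V'\le C$.

### A. Low frequencies

With $\chi=\psi'-i\varpi\psi$, Eq. (10) implies

$$
\left[e^{2\gamma x}\left(|\chi|^2-V|\psi|^2\right)\right]'=-e^{2\gamma x}(V'+4\gamma V)|\psi|^2.
$$

For a mode with $\gamma<\kappa/2$, the bracket vanishes at both ends. Therefore

$$
4\gamma\int_0^\infty e^{2\gamma x}V|\psi|^2dx=\int_0^\infty e^{2\gamma x}(-V')|\psi|^2dx.\tag{17}
$$

Suppose $E\le1$. Fix $x_1$, independent of $L$, such that $-V'\ge\kappa V$ for $x\ge x_1$. On $(0,x_1+2]$ we have $V\ge cL^2$, $-V'\ge-V$ and $(|\psi|^2)''\ge V|\psi|^2$. Convexity gives

$$
\int_0^{x_1}V|\psi|^2dx\le(|\psi|^2)'(x_1)\le|\psi(x_1+1)|^2\le\frac C{L^2}\int_{x_1+1}^{x_1+2}V|\psi|^2dx.
$$

The interval $(0,x_1)$ thus carries a fraction $O(L^{-2})$ of the left integral in Eq. (17). It follows that $\gamma\ge\kappa/5$.

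### B. High frequencies

For $E\ge1$, choose any root $x_t$ of $V=E$. When $1\le x_t\le3$, put

$$
\varepsilon^2=\delta+(x_t-x_c)^2+L^{-4/5}.\tag{18}
$$

Integrating $-V'$ from $x_t$ gives Table II.

**Table II.** Turning-point scales. The estimates of $\lvert Q\rvert$ hold for $h\le\lvert d\rvert\le1/2$ and $x\ge x_t/2$, and as upper bounds for $\lvert d\rvert\le h$. The derivative bounds hold for $j=1,2$ and $0\le d\le1/2$.

| | Boundary: $x_t\le1$ | Middle: $1\le x_t\le3$ | Horizon: $x_t\ge3$ |
|---|---|---|---|
| $E\asymp$ | $L^2+x_t^{-2}$ | $L^2$ | $L^2e^{-2\kappa x_t}$ |
| $h=$ | $\frac12(L^2x_t^{s-1}+x_t^{-3})^{-1/3}$ | $(L\varepsilon)^{-2/3}$ | $\frac12E^{-1/3}$ |
| $\lvert Q\rvert\asymp$ | $\lvert d\rvert(L^2x^{s-1}+x_t^{-2}x^{-1})$ | $L^2\lvert d\rvert(\varepsilon^2+d^2)$ | $E\lvert d\rvert$ |
| $\lvert V^{(j)}\rvert\le$ | $Cx^{-j}(L^2x^s+x^{-2})$ | $CL^2(\varepsilon+d)^{3-j}$ | $CE$ |

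In the middle zone, the mean of $\delta+y^2$ between $x_t$ and $x$ is comparable to $\delta+(x_t-x_c)^2+d^2$. For $|d|\ge h$ this is at least $cL^{-4/5}$, because either its first two terms exceed $L^{-4/5}$ or $h\asymp L^{-2/5}$. The bounded term $V_1'$ is therefore negligible. Note also that $h\le L^{-2/5}\le\varepsilon$.

In all three zones, $|Q|\asymp h^{-2}$ at $d=\pm h$. For $d\ge1/2$ we have $Q\asymp E$ and $|V'|+|V''|\le CEe^{-2\kappa d}$. Since $V$ can rise by only $O(1/L)$ in total, conditions (a), (c) and (d) hold for a mode, with $x_0=0$. The table also gives $d^j|V^{(j)}|\le CQ$.

It remains to bound the exponential in (b). Since $\nu^2\asymp E$,

$$
|\eta|\int_{x_t+h}^xQ^{-1/2}\le C|\gamma|(\mathcal T+d),\qquad \mathcal T=\int_{x_t+h}^{x_t+1/2}(E/Q)^{1/2}dx.\tag{19}
$$

For small $\gamma_0$, the term $C|\gamma|d$ is absorbed by the factor $e^{-2\kappa d}$. We estimate $\mathcal T$ in each zone.

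*Boundary zone.* Here $E/Q\le Cd^{-\max(s,1)}$, so $\mathcal T\le C$ because $s<2$. The weighted arithmetic–geometric mean inequality gives

$$
L^2x_t^{s-1}+x_t^{-3}\ge L^2x_t+x_t^{-3}\ge L^{3/2}.
$$

Together with $h\le x_t$, this implies $\nu h^2\le C$. Equation (15) yields $\gamma\ge c$.

*Horizon zone.* Again $\mathcal T\le C$, and $\nu h^2\asymp E^{-1/6}\le1$. Hence $\gamma\ge c$.

*Middle zone.* Here

$$
\mathcal T\le C\int_0^\infty\frac{d\zeta}{\sqrt{\zeta(\varepsilon^2+\zeta^2)}}\le C\varepsilon^{-1/2}.
$$

For each fixed $M$, condition (b) therefore holds when $|\gamma|\le M\varepsilon^{1/2}$. Equation (15) gives

$$
\gamma\le M\varepsilon^{1/2}\quad\Longrightarrow\quad\gamma\ge c_M\,\varepsilon^{1/2}\left(L\varepsilon^{5/2}\right)^{1/3}.\tag{20}
$$

Since $L\varepsilon^{5/2}\ge1$, the choice $M=1$ shows that $\gamma\ge c\varepsilon^{1/2}$ for every middle-zone mode. Combining all the cases with Sec. III C, we obtain

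$$
\boxed{\ \Gamma_\ell\ge c\left[\delta^{1/4}+(\ell+1)^{-1/5}\right]\quad\text{for all }\ell\ge0.\ }\tag{21}
$$

In particular, every monotone background has $\Gamma>0$.

Equation (20) also locates the slow modes. A mode with $\gamma$ below a fixed small constant has large $L$ and belongs to the middle zone. For such a mode,

$$
\gamma\le M\varepsilon^{1/2}\quad\Longrightarrow\quad\varepsilon\le C_ML^{-2/5}.\tag{22}
$$

### C. Backgrounds with a cavity

A paired background has long-lived modes through the usual tunnelling mechanism [2,3]. We give a proof, since Ref. [3] does not cover this potential.

Let $x_s$ be the position of the minimum of $W$, and set $\Omega_s^2=W(x_s)$ and $\lambda_s^2=W''(x_s)/(2\Omega_s^2)$. Let $x_b>x_s$ be the other root of $W=\Omega_s^2$. Fix $n\ge0$ and take $\varpi$ in a small disc of fixed radius about $L\Omega_s+(n+\frac12)\lambda_s$. In the variables

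$$
z=(L\Omega_s\lambda_s)^{1/2}(x-x_s),\qquad \mathcal E=\frac{\varpi^2-L^2\Omega_s^2}{L\Omega_s\lambda_s},
$$

Eq. (10) tends locally to $-\psi_{zz}+z^2\psi=\mathcal E\psi$.

By Eq. (11), $|\psi_B|$ is nondecreasing for $z\le-Z$, where $Z$ is a large constant. At the simple turning point near $x_b$, conditions (a)–(c) hold with $h=L^{-2/3}$, and $|\eta|h^2\to0$.

Suppose that $(|\psi_H|^2)'\ge0$ at a fixed point $x_0\in(x_s,x_b)$. The first bound in Eq. (14) makes $\psi_H/\psi_H(X)$ of size $O(e^{-c/h})$ near $x_0$. By Eq. (10), its derivative is equally small. This contradicts the second bound in Eq. (14). By convexity, $|\psi_H|$ therefore decreases from $z=Z$ up to $x_0$.

We now pass to the limit. Solutions normalized by their Cauchy data at one point have locally $C^1$-convergent subsequences with nonzero limits. The monotonicity identifies the limits of $\psi_B$ and $\psi_H$, up to factors, as the solutions decaying at $z=-\infty$ and $z=+\infty$.

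These solutions do not vanish at $-Z$ and $Z$, respectively, so we may normalize to unity there. The Wronskian, which is analytic in $\mathcal E$, then converges locally uniformly to the oscillator Wronskian. Hurwitz's theorem gives a mode with $\mathcal E\to2n+1$.

Its damping rate is $\gamma=J(X)/(2\nu\int_0^X|\psi|^2dx)$. On compact subintervals of the barrier, the two Liouville–Green solutions have logarithmic derivatives $\pm L[(W-\Omega_s^2)^{1/2}+o(1)]$. Since $|\psi|$ decreases on a slightly larger interval, the decaying one dominates.

Across an end interval of length $l$, the quantity $|\psi|+|\psi'|/L$ changes by a factor of at most $e^{CLl}$, and $l$ may be taken arbitrarily small. With Eq. (13), this gives $|\psi(X)|=e^{-SL+o(L)}$ and $\int_0^X|\psi|^2dx=e^{o(L)}$, where

$$
S=\int_{x_s}^{x_b}\sqrt{W-\Omega_s^2}\,dx.
$$

We conclude that

$$
\nu=L\Omega_s+(n+\tfrac12)\lambda_s+o(1),\qquad \gamma=e^{-2SL+o(L)}.\tag{23}
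$$

Every paired background thus has $\Gamma=0$.

## V. Critical Behavior

### A. Scaling limit

For $\delta\ge0$, define

$$
z=(AL^2)^{1/5}y,\qquad \mu=BA^{-3/5}\delta L^{4/5},\qquad \mathcal E=\frac{\varpi^2-L^2W(u_c;\sigma)}{(AL^2)^{2/5}}.\tag{24}
$$

Let $L\to\infty$ with $\mu$ convergent and $\mathcal E$ bounded. By Eq. (7), the radial equation tends locally to the cubic model [13]

$$
-\psi_{zz}-(z^3+\mu z)\psi=\mathcal E\psi.\tag{25}
$$

As in Sec. IV C, $\psi_B$ tends to the solution decaying at $z=-\infty$.

In this regime $h\asymp\varepsilon\asymp L^{-2/5}$ and $|\gamma|=O(\varepsilon^{1/2})$, so Eq. (12) applies uniformly. Every limit of $\psi_H$ therefore satisfies $\psi_z/\psi=iz^{3/2}[1+O(1/z)]$ as $z\to+\infty$. All solutions of Eq. (25) are $O(z^{-3/4})$ there, so any two with this property have zero Wronskian. The limit is thus the outgoing solution.

The limiting Wronskian is not identically zero, since flux conservation excludes real zeros. By Hurwitz's theorem, its zeros $\mathcal E_n(\mu)$ are exactly the finite limits of rescaled quasinormal frequencies. The corresponding damping rates are

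$$
\gamma=\frac{A^{2/5}}{2\Omega}L^{-1/5}\left[-\operatorname{Im}\mathcal E_n(\mu)+o(1)\right].\tag{26}
$$

Now take any sequence of modes with $\gamma\to0$ and $\gamma\le M\max(\delta^{1/4},L^{-1/5})$. Equation (22) gives $\varepsilon=O(L^{-2/5})$. This bounds $\mu$ and $\operatorname{Im}\mathcal E$. It also bounds $\operatorname{Re}\mathcal E$, because

$$
E=V(x_t)=L^2W(u_c;\sigma)+O(L^2\varepsilon^3).
$$

Every such sequence therefore has a subsequence described by Eq. (26). This is what allows the local model to determine the gap.

### B. Spectrum of the limiting problem

The outgoing solution of Eq. (25) is subdominant in the sector $0<\arg z<2\pi/5$. The decaying solution is subdominant in $|\arg z-\pi|<\pi/5$ [17].

At $\mu=0$, the substitution $z=-e^{i\pi/10}\xi$ gives $\mathcal E_n=e^{-i\pi/5}b_n$. Here $b_0<b_1<\cdots$ are the eigenvalues of $-\partial_\xi^2+i\xi^3$ on $L^2(\mathbb R)$, which are real and positive [18,19]. By Sec. V A, a degenerate background satisfies

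$$
\Gamma_\ell\sim\frac{A^{2/5}\,b_0\sin(\pi/5)}{2\Omega}\,\ell^{-1/5}.\tag{27}
$$

Its gap vanishes. Together with Eqs. (21) and (23), this proves the criterion (1).

For $\mu>0$, put $p=(3\mu)^{5/4}$ and

$$
z=i(\mu/3)^{1/2}-(3\mu)^{-1/8}e^{i\pi/8}\xi.
$$

The two ends of the real $\xi$ axis lie in the required sectors. Equation (25) becomes the eigenvalue problem for $H(g)=-\partial_\xi^2+\xi^2+i\sqrt g\,\xi^3$, with $g=e^{i\pi/4}/p$. In terms of the eigenvalues $E_n(g)$,

$$
\mathcal E_n=-2i(\mu/3)^{3/2}+(3\mu)^{1/4}e^{-i\pi/4}E_n(g).\tag{28}
$$

We use Theorems 2.1 and 2.2 of Ref. [15]. For $g\notin(-\infty,0]$, the spectrum of $H(g)$ on $L^2(\mathbb R)$ consists of the simple eigenvalues

$$
E_n(g)=2n+1+g\int_0^\infty\frac{\rho_n(\tau)\,d\tau}{1+g\tau},\qquad n=0,1,\dots,\tag{29}
$$

where $\rho_n>0$. The moments of $\rho_n$ are the absolute values of the Rayleigh–Schrödinger coefficients.

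For the harmonic ground state, $\xi^3|0\rangle=(3|1\rangle+\sqrt6\,|3\rangle)/\sqrt8$. Second-order perturbation theory therefore gives $\int_0^\infty\rho_0\,d\tau=\frac9{16}+\frac18=\frac{11}{16}$.

Substituting Eqs. (28) and (29) into Eq. (26), and using Eq. (8), we find $\gamma/\lambda_*\to R_n(p)$, where

$$
R_n(p)=\frac{2n+1}{2\sqrt2}+\frac p{27}+\frac1{2\sqrt2}\int_0^\infty\frac{\tau\rho_n(\tau)\,d\tau}{p^2+\sqrt2\,p\tau+\tau^2}.\tag{30}
$$

These functions contain no black-hole parameters.

### C. Exponent and amplitude ratio

Let $\mathcal R=\inf_{n\ge0,\,p>0}R_n(p)$. Given $n$ and $p$, choose $\ell(\delta)$ so that $(3\mu)^{5/4}\to p$ as $\delta\to0^+$. Section V A supplies modes with $\gamma/\lambda_*\to R_n(p)$. Hence $\limsup\Gamma/\lambda_*\le\mathcal R$.

Conversely, choose $\delta\to0^+$ and modes for which $\gamma/\lambda_*$ tends to $\liminf\Gamma/\lambda_*$. They satisfy $\gamma\le M\delta^{1/4}$, so $\mu$ and $\mathcal E$ are bounded. Equation (21) gives $L^{-1/5}\le C\delta^{1/4}$, so $\mu$ is also bounded away from zero. Along a subsequence, $\gamma/\lambda_*\to R_n(p)\ge\mathcal R$ for some $n$ and $p>0$.

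The infimum $\mathcal R$ is therefore attained, and

$$
\boxed{\ \Gamma(\sigma)=\left[\mathcal R+o(1)\right]\frac{(3AB)^{1/4}}{\Omega}\,(\sigma-\sigma_c)^{1/4},\qquad \sigma\to\sigma_c^+.\ }\tag{31}
$$

With Eq. (8), this proves Eq. (2). The same argument shows that every mode whose damping rate is within a fixed factor of the gap has

$$
\ell\asymp(\sigma-\sigma_c)^{-5/4}.\tag{32}
$$

To bound $\mathcal R$, note that the denominator in Eq. (30) is at least $(2+\sqrt2)p\tau$. Thus

$$
R_0(p)\le\frac1{2\sqrt2}+\frac p{27}+\frac{11(\sqrt2-1)}{64p}.
$$

Minimizing the right side, and using the positivity of the terms in Eq. (30), gives

$$
0.353<\frac1{2\sqrt2}<\mathcal R\le\frac1{2\sqrt2}+\sqrt{\frac{11(\sqrt2-1)}{432}}<0.457.\tag{33}
$$

For $n\ge1$ we have $R_n>1$. The gap is therefore set by the fundamental branch, and $\mathcal R=\min_pR_0(p)$.

*Benchmark family.* For the metrics of Eq. (9), $A=2m_0\Omega^6$ and $B=\Omega^2$. Equation (31) becomes

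$$
\Gamma\sim\mathcal R\left[-\frac\Lambda3-\frac{(1-\alpha)^3}{108m_0^2}\right]^{1/2}\left[6m_0\sigma-(1-\alpha)^2\right]^{1/4}.\tag{34}
$$

## VI. Conclusions

The photon spheres of a non-extremal charged Letelier–AdS black hole with PFDM and quintessence decide whether its scalar spectrum has a gap. A stable–unstable pair produces exponentially long-lived modes. At a degenerate sphere, the least damping rate falls as $\ell^{-1/5}$. With no photon sphere, all multipoles and overtones share a positive lower bound on their damping, which never happens in spherical Schwarzschild–AdS. These statements hold for either sign of the PFDM density and throughout $-1<\omega<-1/3$.

As an exterior merger is approached from the gapped side, the relaxation time $1/\Gamma$ diverges with exponent $1/4$. Its amplitude is fixed by the Lyapunov exponent on the other side and the universal number $\mathcal R$. The horizon remains a simple zero of $f$, so its radius, temperature and entropy are analytic in $\sigma$ at the transition.

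We have defined relaxation through the quasinormal spectrum and have not proved a time-domain decay estimate for general initial data. The critical law does not cover the case in which trapping ends through a new extremal horizon. Coupled perturbations of the metric and matter would require a dynamical model of the phenomenological sources.
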